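# Cosmetic crossings and the variance of the Alexander grading

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Boninger's theorem on cosmetic crossings, for links as well as knots and without its definiteness hypothesis. The earlier proofs first show that the crossing arc lifts to a null-homologous knot, and then apply Gainullin's surgery characterization of the unknot. We need neither step. Instead we observe that the change in the Casson–Walker invariant of the branched double cover is a nonzero multiple of a sum of squares of Alexander gradings.

## 1. Introduction

A *crossing disk* for an oriented link $L\subset S^3$ is a disk $D$ meeting $L$ transversely in two interior points of opposite sign. The *crossing change* at $D$ puts a full twist in the two strands through $D$. It is *nugatory* if $\partial D$ bounds a disk in $S^3\setminus L$. Lin's cosmetic crossing conjecture says that a crossing change preserving the isotopy type of a knot is nugatory.

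Write $\Sigma(L)$ for the branched double cover and $\cong$ for orientation-preserving diffeomorphism. Floer homology is taken over a fixed field $\mathbb F$. Every rational homology sphere $Y$ satisfies $\dim\widehat{HF}(Y)\ge |H_1(Y)|$, and $Y$ is an *L-space* if equality holds.

**Theorem.** *Let $L\subset S^3$ be an oriented link such that $\Sigma(L)$ is an L-space. Suppose a crossing change turns $L$ into a link $L'$ with $\Sigma(L')\cong\Sigma(L)$, for instance a link isotopic to $L$. Then the crossing change is nugatory.*

Boninger's main theorem [B1, Theorem 3.2] is the case in which $L'$ is isotopic to $L$ and $L$ also bounds a definite Seifert surface. His statement for special alternating knots [B1, Theorem 1.2] follows too, because non-split alternating links have L-space double covers [OS2].

### Previous work

Lidman and Moore [LM] proved the conjecture for a crossing of a knot with L-space double cover, provided the crossing arc lifts to a null-homologous knot. Their proof rests on Gainullin's surgery characterization of the unknot among null-homologous knots in L-spaces [G, Theorem 8.2]. They verified the homological condition when, for example, the determinant is square-free. Further cases are in [I] and [B2].

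Boninger [B1] verified the condition for links with definite Seifert surfaces. He used the Gordon–Litherland form and the sutured manifold argument of Scharlemann and Thompson [ST].

The strongest result is that of Lee [Lee, Theorem 1.2], who proved the Theorem for knots and extended it to links and to generalized crossing changes. Lee verifies the same homological condition by a monotonicity theorem for sums of correction terms, and then applies [G] and [LM].

### What is new

The statement is therefore known, and the contribution here is the proof. One identity, equation (2) below, replaces both the null-homology argument and Gainullin's theorem.

The proofs in [B1] and [Lee] and the present proof all depend on the equivariant loop theorem, the surgery exact triangle, the large surgery formula, and genus detection by knot Floer homology. The last three enter the earlier proofs through [G]. Beyond this common base, the ingredients are as follows.

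| Proof | Further ingredients |
|---|---|
| [B1] | Taut surfaces under Dehn filling; definite surfaces; the rational surgery mapping cone; Gainullin's theorem |
| [Lee] | Correction terms and their inequality for definite cobordisms; the monotonicity theorem; the rational surgery mapping cone; Gainullin's theorem |
| Here | Walker's surgery formula; the Euler characteristic of knot Floer homology |

Section 2 states the quoted results, and Section 3 proves the Theorem. Only one quoted result concerns L-spaces. To show that it hides no difficulty, Section 4 derives it directly from the exact triangle and the large surgery formula.

The use of Casson-type invariants against cosmetic surgeries goes back to Boyer and Lines [BL], and Ito [I] applied them to cosmetic crossings. The slope arithmetic and the passage to and from the double cover follow [LM].

## 2. Quoted results

Let $N$ be a compact, connected, oriented 3-manifold with torus boundary and $H_1(N;\mathbb Q)\cong\mathbb Q$. Write $N(\eta)$ for the Dehn filling along a primitive class $\eta\in H_1(\partial N)$.

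Up to sign, exactly one primitive class $\lambda\in H_1(\partial N)$ has finite order in $H_1(N)$. It is called the *rational longitude*, and we let $d$ be its order. By duality, $\eta$ maps to $\pm d\,(\eta\cdot\lambda)$ in $H_1(N)/\mathrm{Tors}\cong\mathbb Z$. So $H_1(N(\lambda))$ is infinite, and for $\eta\ne\pm\lambda$,
$$|H_1(N(\eta))|=p\,|\eta\cdot\lambda|,\qquad\text{where } p=d\,|\mathrm{Tors}\,H_1(N)|. \tag{1}$$

Fix $\mu$ with $\mu\cdot\lambda=\pm1$. Put $Y=N(\mu)$, so that $|H_1(Y)|=p$, and let $\kappa\subset Y$ be the core of the filling. Let $\Delta\in\mathbb Q[t^{\pm1/2}]$ be the Alexander polynomial of $N$, where $t$ generates $H_1(N)/\mathrm{Tors}$. Normalize it so that $\Delta(t^{-1})=\Delta(t)$ and $\Delta(1)=1$. Finally, put
$$u(t)=\frac1d\left(t^{-(d-1)/2}+t^{-(d-3)/2}+\dots+t^{(d-1)/2}\right).$$

**(A) Walker's surgery formula** [W]. *The Casson–Walker invariant $\mathrm{cw}$ of oriented rational homology spheres satisfies*
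$$\mathrm{cw}(N(\mu+\lambda))-\mathrm{cw}(N(\mu-\lambda))=\pm\frac{2}{d^2}\left(\Delta''(1)+\frac{d^2-1}{12}\right).$$

Walker's general formula also contains two Dedekind sums. They vanish here because their denominators are $|(\mu\pm\lambda)\cdot\lambda|=1$.

**(B) Euler characteristic** ([FJR]; see also [RR]). *The knot Floer homology $\widehat{HFK}(Y,\kappa)$ has a mod 2 grading and an Alexander grading $a$. Differences of Alexander gradings lie in $H_1(N)/\mathrm{Tors}\cong\mathbb Z$, and the gradings can be normalized so that*
$$\sum_a\chi\big(\widehat{HFK}_a(Y,\kappa)\big)\,t^a=p\,\Delta(t)\,u(t).$$

**(C) Genus detection** ([Ni]; see also [NW]). *If $\widehat{HFK}(Y,\kappa)$ lies in a single Alexander grading, then $\lambda$ bounds a disk in $N$.*

Indeed, Ni's theorem says that the extreme Alexander gradings differ by $|\partial F\cdot\mu|-\chi(F)$, where $F$ is a minimal rational Seifert surface generating $H_2(N,\partial N)$. If this difference is zero, then $\chi(F)>0$ and $F$ is a disk.

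**(D) Floer simplicity** (J. and S. Rasmussen [RR]; proved again in Section 4). *If $N(\mu+\lambda)$ and $N(\mu-\lambda)$ are L-spaces, then $\dim\widehat{HFK}(Y,\kappa)=p$.*

**(E) The loop theorem for involutions** [KT, MY]. *If $\tau$ is a smooth orientation-preserving involution of $N$ and $\partial N$ is compressible, then there is a compressing disk $E$ with $\tau E=E$ or $\tau E\cap E=\varnothing$.*

## 3. The proof

**Proposition.** *Let $N$ be a compact, connected, oriented 3-manifold with torus boundary. Let $\alpha,\beta\in H_1(\partial N)$ be primitive classes with $|\alpha\cdot\beta|=2$. If $N(\alpha)\cong N(\beta)$ is an L-space, then one of the slopes $(\alpha\pm\beta)/2$ bounds a disk in $N$.*

*Proof.* The classes $\alpha$ and $\beta$ are primitive and have even intersection number, so they agree mod 2. Hence $\mu=(\alpha+\beta)/2$ and $\lambda=(\alpha-\beta)/2$ are integral, and they form a basis of $H_1(\partial N)$.

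Since $N(\alpha)$ is a rational homology sphere, $N$ has a rational longitude $x\mu+y\lambda$. By (1) we have $|x-y|=|x+y|$, so $xy=0$. Replacing $\beta$ by $-\beta$ exchanges $\mu$ and $\lambda$. We may therefore assume that $\lambda$ is the rational longitude, as in Section 2.

By (D), $\widehat{HFK}(Y,\kappa)$ has a homogeneous basis of $p$ elements. Let $a_1,\dots,a_p$ be their Alexander gradings. By (B), $p\,\Delta(t)u(t)=\sum_i\pm t^{a_i}$. Setting $t=1$ shows that every sign is $+$, so
$$\frac1p\sum_{i=1}^p t^{a_i}=\Delta(t)\,u(t).$$

Apply $(t\,\partial_t)^2$ and set $t=1$. Both $\Delta$ and $u$ are symmetric and equal $1$ at $t=1$, so their first derivatives vanish there. Also
$$u''(1)=\frac1d\sum_{k=0}^{d-1}\Big(k-\frac{d-1}2\Big)^2=\frac{d^2-1}{12}.$$
Therefore
$$\boxed{\ \frac1p\sum_{i=1}^p a_i^2=\Delta''(1)+\frac{d^2-1}{12}.\ } \tag{2}$$

Since $N(\mu+\lambda)\cong N(\mu-\lambda)$, the right side is zero by (A). So every $a_i$ is zero, and $\lambda$ bounds a disk by (C). $\square$

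*Proof of the Theorem.* Thicken the crossing disk to a ball $B=D\times[-1,1]$ meeting $L$ in two vertical strands. Let $N$ be the double cover of $S^3\setminus\operatorname{int}B$ branched along $L$, with covering involution $\tau$. The torus $\partial N$ covers $\partial B$ with four branch points, and $\tau$ acts on $H_1(\partial N)$ as $-1$.

We use the standard correspondence between curves and slopes [Mo]. A simple closed curve in $\partial B\setminus L$ with two branch points on each side lifts to two parallel essential curves. Their slope determines the original curve up to isotopy in $\partial B\setminus L$. The three nonzero classes mod 2 correspond to the three ways of splitting the branch points into pairs.

Let $\gamma$ be the slope of $\partial D$. Let $\alpha$ be the slope of the boundary of a vertical disk in $B$ separating the two strands. Then $|\alpha\cdot\gamma|=1$ and $\Sigma(L)\cong N(\alpha)$. The full twist restricts on $\partial B$ to a Dehn twist along $\partial D$, which lifts to the product of the Dehn twists along the two lifts of $\partial D$. So $\Sigma(L')\cong N(\alpha+2\gamma)$ for a suitable choice of the sign of $\gamma$.

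By the Proposition, $\gamma$ or $\alpha+\gamma$ bounds a disk in $N$. That slope is the rational longitude, so it is the slope of every compressing disk. Take a compressing disk $E$ as in (E).

If $\tau E=E$, then $\tau$ reverses the orientation of $\partial E$, and hence of $E$. Since $\tau$ preserves the orientation of $N$, it exchanges the two sides of $E$, and a parallel copy of $E$ is disjoint from its image. So we may assume $\tau E\cap E=\varnothing$. Then $E$ projects to an embedded disk in $S^3\setminus L$ whose boundary $e\subset\partial B$ has slope $\gamma$ or $\alpha+\gamma$.

The two strands in $B$ are oppositely oriented. So the curves of slopes $\alpha$ and $\gamma$ each pair an incoming endpoint with an outgoing one. The curve of slope $\alpha+\gamma$ gives the third splitting, which separates the two incoming endpoints from the two outgoing ones. It therefore has linking number $\pm2$ with $L$, and it cannot be $e$.

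Hence $e$ is isotopic to $\partial D$ in $\partial B\setminus L$, and $\partial D$ bounds a disk in $S^3\setminus L$. $\square$

**Example.** Let $N$ be the orientable twisted $I$-bundle over the Klein bottle, with $N(\mu)=\mathbb{RP}^3\#\mathbb{RP}^3$. Then $d=2$, $p=4$ and $\Delta=u=(t^{1/2}+t^{-1/2})/2$. The Alexander gradings are $-1,0,0,1$, and both sides of (2) equal $1/2$. The fillings $N(\mu\pm\lambda)$ are $L(4,1)$ with its two orientations. Their Casson–Walker invariants are $\pm1/8$, in agreement with (A). In particular, the Proposition fails for orientation-reversing diffeomorphisms.

## 4. A direct proof of (D)

Keep the notation of Section 2 and write $Y_n=N(\lambda+n\mu)$. We use two standard results of Ozsváth and Szabó. They appear in [OS3] and [OS1] respectively, and in [OS4, §6 and §4] for arbitrary knots in rational homology spheres.

**The exact triangle.** *For $m\ge1$ there is an exact triangle with terms $\widehat{HF}(Y_n)$, $\widehat{HF}(Y_{n+m})$ and $\widehat{HF}(Y)^{\oplus m}$.*

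For the second result, fix $\mathfrak s\in\mathrm{Spin}^c(Y)$ and let $C=CFK^\infty(Y,\kappa,\mathfrak s)$. This is a graded, finitely generated free complex over $\mathbb F[U,U^{-1}]$, with homology $\mathbb F[U,U^{-1}]$. It has two $\mathbb Z$-filtrations $i$ and $j$, each lowered by one by $U$. The filtration $j$ is defined up to an overall shift. We have
$$H_*(C\{i=0\})=\widehat{HF}(Y,\mathfrak s),\qquad \bigoplus_k H_*(C\{i=0,\,j=k\})=\widehat{HFK}(Y,\kappa,\mathfrak s).$$
Put $I_a=C\{i\le a\}$ and $J_b=C\{j\le b\}$. Each of these computes $HF^-(Y)$ in some spin$^c$ structure.

**The large surgery formula.** *For all $a$ and $b$, each of the $\mathbb F[U]$-modules $H_*(I_a\cap J_b)$ and $H_*(I_a+J_b)$ is isomorphic to $HF^-(Y_n,\mathfrak t)$ for some $n\neq0$ and some spin$^c$ structure $\mathfrak t$.*

The intersection corresponds to large positive surgery. The sum corresponds to large negative surgery, and this case follows from the first by reversing orientation and dualizing.

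*Proof of (D).* By hypothesis and (1), $\dim\widehat{HF}(Y_{\pm1})=p$. The triangle with $n=-1$ and $m=2$ gives $2\dim\widehat{HF}(Y)\le 2p$, so $Y$ is an L-space. For $n\ge2$ the triangle then gives
$$\dim\widehat{HF}(Y_{\pm n})\le p+(n-1)p=|H_1(Y_{\pm n})|.$$
Thus $Y_n$ is an L-space for every $n\ne0$.

An L-space has $HF^-\cong\mathbb F[U]$ in each spin$^c$ structure. So each of $I_a$, $J_b$, $I_a\cap J_b$ and $I_a+J_b$ has homology $\mathbb F[U]$. This module is torsion-free, so it injects into its localization $H_*(C)=\mathbb F[U,U^{-1}]$. We identify it with its image, which is graded and hence has the form $U^r\mathbb F[U]$.

Shift $j$ so that $H_*(I_0)=H_*(J_0)$. Multiplying by powers of $U$ gives $H_*(I_a)=H_*(J_a)$ for all $a$. Because $H_*(I_a+J_b)$ injects into $H_*(C)$, the Mayer–Vietoris sequence gives
$$H_*(I_a\cap J_b)=H_*(I_a)\cap H_*(J_b)=H_*(I_{\min(a,b)}).$$
So an inclusion between two of the complexes $I_a\cap J_b$ is a quasi-isomorphism whenever they have the same value of $\min(a,b)$. Taking quotients, we find:

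- If $k>0$, then $C\{i\le0,\,j=k\}$ and $C\{i\le-1,\,j=k\}$ are acyclic.
- If $k<0$, then $C\{i=0,\,j\le k\}$ and $C\{i=0,\,j\le k-1\}$ are acyclic.

In both cases $C\{i=0,\,j=k\}$ is acyclic. Only $k=0$ contributes, and so
$$\widehat{HFK}(Y,\kappa,\mathfrak s)\cong\widehat{HF}(Y,\mathfrak s)\cong\mathbb F.$$
Summing over the $p$ spin$^c$ structures proves (D). $\square$
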